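# False Discovery Rates for Peaks in Finite Samples

Claude

*Autonomous unpublished manuscript*

*Abstract:* Signals in smooth Gaussian noise are often sought by applying the Benjamini–Hochberg rule to the heights of the observed local maxima. The guarantees available for this method are asymptotic. We show that they have no finite-sample counterpart. Even for white noise smoothed by a Gaussian kernel, the false discovery rate can be an arbitrarily large multiple of its nominal value. We then prove that two changes restore control, for every search region, signal and level. The observed number of peaks is replaced by its expectation under pure noise, and exceedances are counted at a fixed spatial resolution. The result covers Gaussian, smooth Matérn and rational quadratic correlations in every dimension, and neither change can be dropped. A slightly more conservative version covers non-stationary fields with nonnegative correlations.

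## 1. Introduction

A recurring task in brain imaging, astronomy and genomics is to locate an unknown number of signals in a noisy map. After smoothing and standardizing, the map is modeled as

$$Y(x)=f(x)+Z(x),\qquad x\in T, \tag{1.1}$$

where $T\subset\mathbb R^d$ is bounded and open, $f$ is a deterministic signal, and $Z$ is a centered Gaussian field with unit variance and known correlation. Both $f$ and $Z$ are $C^3$ near $\overline T$. A *peak* is a local maximum of $Y$ in $T$. It is *false* if it lies in the null region $T_0$, the interior of $\{x\in T:f(x)=0\}$. The aim is to report a list of peaks whose expected proportion of false members, the *false discovery rate* (FDR), is at most $q\in(0,1)$. An empty list has proportion zero.

For stationary noise, let $m(u)$ be the expected number of local maxima of $Z$ per unit volume with height at least $u$. The usual method assigns to a peak of height $h$ the p-value $m(h)/m(-\infty)$, and applies the rule of Benjamini and Hochberg (1995), hereafter BH, to the $M$ observed peaks. It thus reports the $\hat k$ highest peaks, where

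$$\hat k=\max\{k:\ p_{(k)}\le qk/M\},\qquad \max\emptyset=0. \tag{1.2}$$

Testing peaks in this way goes back to Chumbley et al. (2010). Schwartzman, Gavrilov and Adler (2011) and Cheng and Schwartzman (2017) prove that (1.2) controls the FDR asymptotically, as the search region and the signals grow. Siegmund, Zhang and Yakir (2011) calibrate scan statistics by the expected number of false detections. They obtain control assuming that false detections form a Poisson process independent of the true ones.

To our knowledge, the finite-sample question has remained open. The theorem of Benjamini and Yekutieli (2001) on positive dependence does not apply, because the number and the locations of the hypotheses are random. Moreover, raising one peak can erase its neighbors. The finite-sample results of Blanchard, Delattre and Roquain (2014) concern the volume of the rejected set. Perone Pacifico et al. (2004) bound proportions of false clusters, but do so through a familywise confidence set for the null region.

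In this paper we answer the question negatively for (1.2), and we give a modified rule that is valid with the same function $m$ and no correction factor. The main step is to show that a Gaussian field, seen from one of its peaks, increases stochastically with the threshold on the height of that peak. The argument combines the regression model for a field near a maximum (Lindgren, 1972) with the random matrix form of its Hessian (Fyodorov, 2004; Cheng and Schwartzman, 2018). Running BH on a monotone count of distinct discoveries is an idea of Katsevich, Sabatti and Bogomolov (2023), who treat a fixed finite family of hypotheses.

Section 2 defines the rule and states its guarantees, and Section 3 addresses its implementation. Section 4 shows what goes wrong without the two modifications. Section 5 discusses the scope of the results. All proofs are in the Supplementary Material.

## 2. Peak detection via the Kac–Rice formula

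### 2.1 Setting and main results

We begin with isotropic noise.

**Condition 1.** *$Z$ is a centered stationary Gaussian field on $\mathbb R^d$ with $C^3$ paths and covariance $r(y)=E[e^{-S|y|^2/2}]$, where $S>0$ is a random variable with $\lambda=E[S]$, $\lambda_2=E[S^2]<\infty$ and $v=\lambda_2-\lambda^2$. If $d\ge2$, then in addition*

$$\lambda_2\,E[(\lambda-S)e^{-St}]\ \ge\ v\,t\,E[S^2e^{-St}]\qquad\text{for all }t\ge0. \tag{2.1}$$

For $u\in[-\infty,\infty)$ and a Borel set $B$ of functions, let

$$P_u(B)=\frac1{m(u)}E\,\#\{\text{local maxima }x\in(0,1)^d\text{ of }Z:\ Z(x)\ge u,\ Z(x+\cdot)\in B\}.$$

This is the law of the noise seen from a local maximum of height at least $u$. We call $B$ *increasing* if $g\in B$ and $g_1\ge g$ imply $g_1\in B$.

**Result 2.** *Under Condition 1, $P_u(B)$ is nondecreasing in $u$ for every increasing $B$.*

To use Result 2 we need a count of discoveries that cannot decrease when $Y$ increases. The number of peaks above a threshold lacks this property. Fix a resolution $\delta>0$, and let $T^\delta$ be the set of points of $T$ at distance at least $\delta$ from its complement. Define

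$$c(u)=\text{the largest number of points of }\{x\in T^\delta:Y(x)\ge u\}\text{ at mutual distances}\ \ge\delta .$$

Choose thresholds $u_1\ge u_2\ge\cdots\ge-\infty$ by

$$|T|\,m(u_k)=\min\{qk,\ |T|\,m(-\infty)\}, \tag{2.2}$$

and set

$$R=\max\bigl(\{1\}\cup\{k:\ c(u_k)\ge k\}\bigr). \tag{2.3}$$

Let $D$ be the number of peaks of height at least $u_R$, and let $V$ be the number of these that are false. The *resolved rule* reports these $D$ peaks if $D\ge R$, and reports none otherwise. The check $D\ge R$ passes whenever every connected component of $\{x\in\overline T:Y(x)\ge u_R\}$ has diameter less than $\delta$; see Section 3.2.

**Result 3.** *Under Condition 1, for every $T$, $f$, $\delta$ and $q$, the resolved rule satisfies*

$$\mathrm{FDR}\ \le\ E[V/R]\ \le\ q\,\frac{|T_0|}{|T|}. \tag{2.4}$$

*The constant is sharp: if $f=0$, then $\mathrm{FDR}/q\to1$ as $q\to0$.*

### 2.2 Standard correlation families

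For $d=1$, Condition 1 admits every sufficiently smooth scale mixture of Gaussian correlations. We now verify (2.1) for three families, in all dimensions. Their geometrically anisotropic versions follow by a linear change of coordinates.

**Gaussian correlation.** This is the correlation of white noise smoothed by a Gaussian kernel. Here $S$ is constant, and both sides of (2.1) vanish.

**Matérn correlation.** Let the smoothness be $\nu>3$, so that the paths are $C^3$. Then $S$ has density $\pi(s)\propto s^{-\nu-1}e^{-\beta/s}$, which satisfies $(s^2\pi)'=(\nu-1)(\lambda-s)\pi$. Integration by parts gives

$$E[(\lambda-S)e^{-St}]=\frac{t}{\nu-1}E[S^2e^{-St}].$$

Since $v/\lambda_2=1/(\nu-1)$, (2.1) holds with equality.

**Rational quadratic correlation.** For $r(y)=(1+\theta|y|^2/2)^{-\alpha}$, the variable $S$ has a gamma law. The left side of (2.1) is $\lambda_2vt(1+\theta t)^{-\alpha-1}$ and the right side is $\lambda_2vt(1+\theta t)^{-\alpha-2}$.

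### 2.3 Non-stationary noise

Without isotropy, we replace the expected number of maxima by an upper bound that separates the level from the region. Put $\Lambda_x=\operatorname{Cov}(\nabla Z(x))$ and $\Xi_x=\nabla^2Z(x)+Z(x)\Lambda_x$. Write $\det_+A$ for $\det A$ if $A$ is positive definite, and for $0$ otherwise. Fix a lowest threshold $u_0>0$, and define

$$w_x=\sup_{h\ge u_0}{\det}_+(\Lambda_x-\Xi_x/h),\qquad a(u)=\int_u^\infty h^d\phi(h)\,dh,\qquad b(U)=\int_U\frac{E[w_x]}{\sqrt{\det(2\pi\Lambda_x)}}\,dx,$$

where $\phi$ is the standard normal density.

**Result 4.** *Suppose that all correlations of $Z$ are nonnegative and that $\Lambda_x$ is nonsingular on $\overline T$. Replace (2.2) by*

$$u_k=\min\{u\ge u_0:\ a(u)b(T)\le qk\}. \tag{2.5}$$

*Then, for every $f$, $\delta$ and $q$, the resolved rule has $\mathrm{FDR}\le E[V/R]\le q\,b(T_0)/b(T)$. Moreover, as $u_0\to\infty$, the ratio of $a(u)b(T)$ to the expected number of local maxima of $Z$ in $T$ above $u$ tends to one, uniformly in $u\ge u_0$.*

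## 3. Practical considerations

### 3.1 Computing the thresholds and the count

Equation (2.2) involves only the function $m$, which is already needed for (1.2). Formulas for it are given by Cheng and Schwartzman (2018); see also Kuriki, Matsubara and Iso (2026).

For $d=1$, the count $c(u)$ is found by one pass from left to right. For $d\ge2$ it may be expensive, but there is freedom to simplify it. The FDR bounds use only that $c(u)$ is bounded, measurable and nondecreasing in $Y$. One may, for instance, count how many cells of a fixed collection contain an exceedance of $u$.

### 3.2 The choice of $\delta$

A component of the excursion set that meets $T^\delta$ and has diameter less than $\delta$ lies inside $T$. It contains a peak, and at most one point of any $\delta$-separated set. This proves the sufficient condition for $D\ge R$ stated in Section 2.1. It suggests taking $\delta$ somewhat larger than the anticipated width of a signal.

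Well separated signals are counted in full. If $k$ peaks above $u_k$ lie in $T^\delta$ at mutual distances at least $\delta$, then $R\ge k$.

The choice of $\delta$ affects power, but never validity. If very wide signals are possible, the check can be softened by reporting the $D$ peaks with probability $\min(1,D/R)$. Given the data, the expected false proportion is then at most $V/R$, so the same bounds hold.

## 4. Comparing the resolved rule and the BH rule

Throughout this section $f=0$, so the FDR is the probability of reporting any peak. We first consider (1.2) as it stands.

**Result 5.**

*(a) Under Condition 1, the rule (1.2) satisfies*

$$\lim_{q\to0}\frac{\mathrm{FDR}}{q}=E[M]=|T|\,m(-\infty).$$

*(b) Let $z$ be the upper $q/2$ normal quantile. There are stationary Gaussian processes $Z_n$ with analytic paths for which, on $T=(0,2\pi)$, the rule (1.2) has $\liminf_n\mathrm{FDR}\ge e^{-z^2/2}$.*

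*(c) For every $q$, the supremum of the FDR of (1.2), over all dimensions, regions and stationary Gaussian fields with analytic paths, is one.*

By (a), in the limit of stringent levels (1.2) behaves as though no adjustment for multiplicity had been made. A very high peak suppresses all the others, so that $M=1$ precisely when an adjustment is needed. For $r(y)=e^{-y^2/2}$ on an interval of length $L$, the limit is $\sqrt3L/(2\pi)$.

The limit in (a) may be approached slowly. Part (b) shows that failure also occurs at conventional levels: for $q=0.05$ the bound exceeds $0.146$.

It is natural to try to repair (1.2) just by replacing $M$ with its expectation. Let $N(u)$ be the number of peaks of height at least $u$. With the thresholds (2.2), this rule reports the peaks above $u_{\tilde k}$, where

$$\tilde k=\max\{k:\ N(u_k)\ge k\}, \tag{4.1}$$

and reports none if there is no such $k$.

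**Result 6.** *Let $d=1$, $r(y)=e^{-y^2/2}$ and $T=(0,L)$. For every $L>0$, the rule (4.1) has $\mathrm{FDR}>q$ for all sufficiently small $q$.*

The excess that we exhibit is of smaller order than $q$, and comes from bumps with two summits of nearly equal height. The rule (4.1) counts such a bump twice, whereas (2.3) counts it once.

## 5. Discussion

The BH rule for peak heights is not valid in finite samples, even for Gaussian-kernel noise. With Kac–Rice thresholds and a count at fixed resolution it becomes valid, with a sharp constant.

Our positive results concern one-sided detection with a known, nonnegative covariance. They do not cover two-sided searches, negative correlations or estimated variances. We also do not know whether Result 3 holds for every scale mixture when $d\ge2$. If (2.1) fails, Result 4 still applies.

## Supplementary Material

### S.1 Two standard tools

**The Kac–Rice formula** (Azaïs and Wschebor, 2009, Theorem 6.4 and Proposition 6.5). Let $Z$ be a $C^3$ Gaussian field whose gradient has a nondegenerate density $p_x$ at each point of an open set $U$. Almost surely all critical points of $Z$ in $U$ are nondegenerate, and for nonnegative Borel $\Psi$,

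$$E\sum_{\text{local maxima }x\in U}\Psi(x,Z)=\int_Up_x(0)\,E\bigl[{\det}_+(-\nabla^2Z(x))\,\Psi(x,Z)\mid\nabla Z(x)=0\bigr]dx. \tag{S.1}$$

The cited theorem treats continuous weights on critical points. It extends to Borel weights because both sides define measures in $(x,Z)$ that are finite over compact sets of $x$.

**The FKG inequality** (Karlin and Rinott, 1980). A density $p$ on $\mathbb R^n$ is MTP$_2$ if $p(x\vee y)\,p(x\wedge y)\ge p(x)p(y)$ for all $x,y$. Under such a density, any two bounded, coordinatewise nondecreasing functions have nonnegative covariance.

### S.2 Proof of Result 2

*Step 1: regression.* Put $H=Z(0)$ and $\Xi=\nabla^2Z(0)+\lambda HI$. Differentiating $r$ shows that $H$, $\nabla Z(0)\sim N(0,\lambda I)$ and $\Xi$ are independent, with

$$E[\Xi_{ij}\Xi_{kl}]=\lambda_2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+v\,\delta_{ij}\delta_{kl}.$$

On symmetric matrices with the trace inner product, the covariance operator of $\Xi$ and its inverse are therefore

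$$\mathcal C(A)=2\lambda_2A+v(\operatorname{tr}A)I,\qquad \mathcal C^{-1}(A)=\frac{A-\kappa(\operatorname{tr}A)I}{2\lambda_2},\qquad\kappa=\frac v{2\lambda_2+dv}\ge0 .$$

With $t=|y|^2/2$, let $\alpha_y=E[S^2e^{-St}]$ and $\beta_y=E[(\lambda-S)e^{-St}]$. Then

$$E[Z(y)\Xi]=\nabla^2r(y)+\lambda r(y)I=\alpha_y\,yy^\top+\beta_yI.$$

Conditionally on $\nabla Z(0)=0$, we can thus write

$$Z(y)=Hr(y)+\operatorname{tr}\{K(y)\Xi\}+W(y), \tag{S.2}$$

where the field $W$ is independent of $(H,\Xi)$ and

$$K(y)=\mathcal C^{-1}(\alpha_yyy^\top+\beta_yI)=\frac1{2\lambda_2}\Bigl(\alpha_y\,yy^\top+\frac{2(\lambda_2\beta_y-vt\alpha_y)}{2\lambda_2+dv}\,I\Bigr).$$

For $d\ge2$, (2.1) makes $K(y)$ positive semidefinite. For $d=1$ we have $K(y)=(\alpha_yy^2+\beta_y)/(2\lambda_2+v)$. This is nonnegative, since $\beta_y=-\operatorname{Cov}(S,e^{-St})\ge0$.

*Step 2: the law at a peak.* By (S.1),

$$m(u)=(2\pi\lambda)^{-d/2}E\bigl[\mathbf 1\{H\ge u\}\,{\det}_+(\lambda HI-\Xi)\bigr], \tag{S.3}$$

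and $P_u$ is the law of (S.2) reweighted by the variable inside this expectation.

Before reweighting, $\Xi$ has density proportional to

$$\exp\bigl[-\{\operatorname{tr}\Xi^2-\kappa(\operatorname{tr}\Xi)^2\}/(4\lambda_2)\bigr].$$

This is orthogonally invariant. We may therefore take $\Xi=\sum_i\xi_io_io_i^\top$, where $\xi_1>\dots>\xi_d$ and $(o_i)$ is an independent, uniformly distributed orthonormal basis. The weight depends only on $(H,\xi)$, so $(o_i)$ and $W$ keep their laws and remain independent of $(H,\xi)$.

Including the Vandermonde Jacobian, the density of $(H,\xi)$ under $P_u$ is proportional to

$$\mathbf 1\{h\ge u\}\,\phi(h)\prod_i(\lambda h-\xi_i)_+\prod_{i<j}(\xi_i-\xi_j)_+\ \exp\Bigl\{-\frac{\sum_i\xi_i^2-\kappa(\sum_i\xi_i)^2}{4\lambda_2}\Bigr\}. \tag{S.4}$$

The function $(x-y)_+$ is MTP$_2$, being a log-concave function of $x-y$. So are $e^{cxy}$ for $c\ge0$ and all nonnegative functions of one variable. The property is preserved by products, so (S.4) is MTP$_2$.

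*Step 3: monotonicity.* For increasing $B$, let

$$\psi(h,\xi)=P\Bigl\{hr(\cdot)+\sum_i\xi_i\,o_i^\top K(\cdot)o_i+W(\cdot)\in B\Bigr\}.$$

Since $r\ge0$ and $K$ is positive semidefinite, $\psi$ is nondecreasing in every argument. For $u'>u$, the FKG inequality gives

$$P_{u'}(B)=\frac{E_u[\psi(H,\xi)\mathbf 1\{H\ge u'\}]}{P_u(H\ge u')}\ \ge\ E_u[\psi(H,\xi)]=P_u(B).\qquad\square$$

*High peaks.* We record two further consequences of Step 2. As $h\to\infty$, we have $E\,{\det}_+(\lambda hI-\Xi)\sim(\lambda h)^d$. Hence

$$m(u)\sim(\lambda/2\pi)^{d/2}u^{d-1}\phi(u)\qquad(u\to\infty). \tag{S.5}$$

Also, for large $h$, the law of $\Xi$ under $P_u$ given $H=h$ has density at most $C(1+\|\Xi\|)^d$ with respect to its original law. So $\Xi$ is tight as $u\to\infty$. By (S.2) and (S.5), in $P_u$-probability,

$$H/u\to1\qquad\text{and}\qquad Z/u\to r\ \text{ in }C^2\text{ on compact sets.} \tag{S.6}$$

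### S.3 Proofs of Results 3 and 4

**Proof of Result 3.** The false proportion is either $0$, or $V/D$ with $D\ge R$. It is therefore at most $V/R$.

On the open set $T_0$, the peaks of $Y$ are the local maxima of $Z$. For $x\in T_0$, let $B_{x,k}$ be the set of functions $g$ for which the data $f+g(\cdot-x)$ yield $R\ge k$. The sets $B_{x,k}$ are increasing, since $c(u)$ is nondecreasing in $Y$. They are empty for large $k$, since $T$ is bounded.

By (S.1), stationarity and (2.2),

$$E[V/R]=\int_{T_0}\sum_{k\ge1}\frac{m(u_k)}k\,P_{u_k}(B_{x,k}\setminus B_{x,k+1})\,dx\le\frac q{|T|}\int_{T_0}\sum_{k\ge1}\bigl\{P_{u_k}(B_{x,k})-P_{u_k}(B_{x,k+1})\bigr\}dx.$$

Result 2 gives $P_{u_k}(B_{x,k+1})\ge P_{u_{k+1}}(B_{x,k+1})$. As in Benjamini and Yekutieli (2001), the sum is then bounded by a telescoping sum equal to $P_{u_1}(B_{x,1})=1$. This proves (2.4).

For sharpness, let $f=0$ and $q\to0$. The function $r$ decreases strictly with $|y|$, and its only critical point is a nondegenerate maximum at $0$. By (S.5), $u_k/u_1\to1$ for each of the finitely many possible values $k$ of $R$.

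Center the law $P_{u_1}$ at any $x\in T$. By (S.6), with probability tending to one, $x$ is the only peak in $T$, and the excursion sets in $T$ at all these levels have diameter less than $\delta$. In that case $D=R=1$. Formula (S.1) now gives

$$\mathrm{FDR}\ge(1-o(1))\,|T|\,m(u_1)=(1-o(1))\,q.\qquad\square$$

**Proof of Result 4.** Write $r(x,y)$ for the correlation and fix $x\in T_0$. Because the variance is constant, $Z(x)$ is independent of $\nabla Z(x)$, and the Hessian of $r(x,\cdot)$ at $x$ is $-\Lambda_x$. Given $\nabla Z(x)=0$, we therefore have

$$Z=Hr(x,\cdot)+W_x,$$

where $H\sim N(0,1)$ is independent of $W_x$ and $\nabla^2W_x(x)=\Xi_x$. The expectation $E[w_x]$ in the definition of $b$ is taken under this conditional law. It is finite, since $w_x\le(\|\Lambda_x\|+\|\Xi_x\|/u_0)^d$.

Fix $W_x$, and let $R(h)$ be the value of $R$ when $H=h$. It is nondecreasing in $h$, because $r(x,\cdot)\ge0$.

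Let $A=\{h:h\ge u_{R(h)}\}$. Let $k$ be the least value of $R$ on $A$, attained at $h_0\ge u_k$. If $h\in A$ and $R(h)=k$, then $h\ge u_k$. If $h\in A$ and $R(h)>k$, then $h>h_0\ge u_k$. Thus $A\subset[u_k,\infty)$, and

$$\int_A\frac{{\det}_+(h\Lambda_x-\Xi_x)}{R(h)}\,\phi(h)\,dh\ \le\ w_x\frac{a(u_k)}k\ \le\ \frac{q\,w_x}{b(T)} .$$

Averaging over $W_x$ and applying (S.1) on $T_0$ gives $E[V/R]\le q\,b(T_0)/b(T)$.

Finally, as $u_0\to\infty$, both the supremum and the infimum of ${\det}_+(\Lambda_x-\Xi_x/h)$ over $h\ge u_0$ tend to $\det\Lambda_x$. The last assertion follows from (S.1) and dominated convergence. $\square$

### S.4 Proof of Result 5

**(a)** Define $u$ by $m(u)=q\,m(-\infty)$. Any report requires a peak of height at least $u$, so $\mathrm{FDR}\le|T|m(u)=qE[M]$.

Conversely, a report is made if $M=1$ and the single peak has height at least $u$. By (S.1), this event has probability

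$$m(u)\int_TP_u\{Z\text{ has exactly one local maximum in }T-x\}\,dx .$$

By (S.6), the integrand tends to one as $q\to0$.

**(b)** For odd $n\ge3$, let $\varepsilon=n^{-3/2}$ and

$$Z_n(x)=\sqrt{1-\varepsilon^2}\,(\zeta_1\cos x+\zeta_2\sin x)+\varepsilon\,(\zeta_3\cos nx+\zeta_4\sin nx),$$

with independent standard normal $\zeta_i$. The second and fourth spectral moments are $1+o(1)$ and $n+O(1)$. Hence the correlation of $Z_n(0)$ and $Z_n''(0)$ tends to zero. By (S.1), the peak height distribution converges to the standard normal. The convergence is uniform because the limit is continuous.

Write $\zeta_1\cos x+\zeta_2\sin x=A\cos(x-\theta)$, where $P(A>z)=e^{-z^2/2}$. Since $n\varepsilon\to0$, $Z_n$ converges to this function in $C^1$. All critical points on the circle therefore approach $\theta$ or $\theta+\pi$.

For large $n$, the derivative $Z_n'$ is positive at $\theta-\pi/2$ and negative at $\theta+\pi/2$. Almost surely, then, the maxima near $\theta$ outnumber the minima near $\theta$ by one. Since $Z_n(x+\pi)=-Z_n(x)$, those minima correspond one-to-one to the maxima near $\theta+\pi$. So more than half of all peaks have height $A+o(1)$.

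If $A>z$, the p-values of these peaks are eventually below $q/2$, and (1.2) reports them. Fatou's lemma gives the claim.

**(c)** On $(0,2\pi)^d$, take $d^{-1/2}\sum_{i=1}^dZ_n^{(i)}(x_i)$, with independent copies of the process in (b). Its peaks are the $d$-tuples of one-dimensional peaks. As $n\to\infty$, its peak height distribution again tends to the standard normal. A fraction greater than $2^{-d}$ of its peaks have height $d^{-1/2}\sum_iA_i+o(1)$.

The upper $q2^{-d}$ normal quantile is at most $\sqrt{2d\log2+2\log(1/q)}$. Hence

$$\liminf_n\mathrm{FDR}\ \ge\ P\Bigl\{\frac1d\sum_{i=1}^dA_i>\sqrt{2\log2+\tfrac2d\log(1/q)}\Bigr\}.$$

Since $E[A]=\sqrt{\pi/2}>\sqrt{2\log2}$, the right side tends to one as $d\to\infty$. $\square$

### S.5 Proof of Result 6

Take $q$ small, and write $N_k=N(u_k)$ and $u=u_2$. Then $E[N_1]=q$, and (S.5) gives

$$u(u_1-u)\to\log2\qquad(q\to0). \tag{S.7}$$

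A report is made whenever $N_1\ge1$ or $N_2\ge2$. Since $N_1\le N_2$,

$$\mathrm{FDR}-q\ \ge\ \Delta:=E\bigl[(1-N_1)\mathbf 1\{N_2\ge2\}\bigr].$$

The quantity $\Delta$ is the expected sum, over unordered pairs of peaks above $u$, of the weight $\omega=(1-N_1)/\binom{N_2}2$. Note that $|\omega|\le1$. We show that $\Delta>0$ for large $u$.

*Step 1: regression on a pair of critical points.* For $0<\tau\le L$, put

$$A=\frac{Z(\tau/2)+Z(-\tau/2)}2,\qquad B=\frac{Z'(\tau/2)+Z'(-\tau/2)}2,\qquad C=\frac{Z'(\tau/2)-Z'(-\tau/2)}\tau .$$

At $\tau=0$, set $(A,B,C)=(Z(0),Z'(0),Z''(0))$. This vector is continuous in $\tau\in[0,L]$. It is nondegenerate because the spectral density is positive. Let $p_\tau$ be the density of $(B,C)$ at the origin, which is positive and continuous in $\tau$.

Given $B=C=0$, the process has the law of

$$g=Ak_\tau+W_\tau,\qquad A\sim N(0,\sigma_\tau^2).$$

Here $k_\tau$ is deterministic and even. The process $W_\tau$ is the residual of the regression of $Z$ on $(A,B,C)$, and is independent of $A$. By construction,

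$$k_\tau(\pm\tau/2)=1,\qquad W_\tau(\tau/2)=-W_\tau(-\tau/2),\qquad k_\tau'(\pm\tau/2)=W_\tau'(\pm\tau/2)=0.$$

As $\tau\to0$, in $C^4[-L,L]$ we have $W_\tau\to W_0$ almost surely, and

$$k_\tau(y)\to k_0(y)=(1+y^2/2)e^{-y^2/2}.$$

The function $k_0$ decreases strictly with $|y|$, and $k_0^{(4)}(0)=-3$. The variable $\Gamma=\sup_\tau\|W_\tau\|_{C^4}$ is at most a constant times $\|Z\|_{C^4}$, so it has all moments.

Write $\rho=e^{-\tau^2/2}$. The variable $B$ is independent of $(A,C)$, and

$$\operatorname{Var}A=\frac{1+\rho}2,\qquad\operatorname{Cov}(A,\tau C)=-\tau\rho,\qquad\operatorname{Var}(\tau C)=2(1-\rho+\tau^2\rho).$$

With $s=\tau^2/2$, it follows that

$$\sigma_\tau^2=\frac{\sinh s+s}{e^s-1+2s},\qquad\frac23-\sigma_\tau^2=\frac{e^s/2+3e^{-s}/2-2+s}{3(e^s-1+2s)} .$$

The last numerator is strictly convex and equals $s^2+O(s^3)$. Hence there is a $\gamma>0$ such that

$$\frac1{2\sigma_\tau^2}=\frac34+\frac{\tau^2}{16}+o(\tau^2)\ \text{ as }\tau\to0,\qquad\frac1{2\sigma_\tau^2}\ge\frac34+\gamma\tau^2\ \text{ on }[0,L]. \tag{S.8}$$

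*Step 2: the two-point formula.* Write $g'(y)=(y^2-\tau^2/4)\tilde g(y)$. Then $\tilde g$ is a second divided difference of $g'$, and $g''(\pm\tau/2)=\pm\tau\tilde g(\pm\tau/2)$. Put

$$J=\{-\tilde g(\tau/2)\}_+\,\{\tilde g(-\tau/2)\}_+ .$$

The density of $(Z'(-\tau/2),Z'(\tau/2))$ at the origin is $p_\tau/\tau$. Apply (S.1) to the field $Z(x_1)+Z(x_2)$ on $\{0<x_1<x_2<L\}$, separately for the positive and negative parts of $\omega$. This gives

$$\Delta=\int_0^L\!\int_{\tau/2}^{L-\tau/2}\tau p_\tau\,E\bigl[J\,\mathbf 1\{g(\tau/2)\wedge g(-\tau/2)\ge u\}\,\omega\bigr]\,dx\,d\tau, \tag{S.9}$$

where $\omega$ is evaluated for the path $g(\cdot-x)$ on $(0,L)$.

*Step 3: rescaling.* Substitute $\tau=t/u$ and $A=u+a/u$. The indicator in (S.9) forces $a\ge0$. Fix $x\in(0,L)$, $t>0$, the residual process, and $a>0$ with $a\ne\log2$. Let $u\to\infty$.

First, $\tilde k_\tau$ is odd, and its derivative on $[-\tau/2,\tau/2]$ tends to $k_0^{(4)}(0)/6=-1/2$. So $A\tilde k_\tau(\pm\tau/2)\to\mp t/4$. With $\eta=W_0'''(0)/2$, we obtain

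$$J\to(t^2/16-\eta^2)_+ .$$

The same argument gives $J\le C_1\{t(1+a)+\Gamma\}^2$ for $u\ge1$, where $C_1$ depends only on $L$.

Second, $|g(\pm\tau/2)-A|\le\Gamma\tau^3=O(u^{-3})$. The indicator in (S.9) therefore tends to one.

Third, $g/u\to k_0$ in $C^4$. All points of $[-L,L]$ with $g\ge u$ thus eventually lie in a fixed interval around $0$ on which $g^{(4)}<0$. On that interval $g'$ has at most three zeros, so $g$ has at most two local maxima. When $J>0$, we therefore eventually have $N_2=2$. By (S.7), eventually also $N_1=2\cdot\mathbf 1\{a>\log2\}$.

Now $\tau\,d\tau\,dA=u^{-3}t\,dt\,da$. By (S.8), the density of $A$ multiplied by $e^{3u^2/4}$ converges to $\sqrt{3/(4\pi)}\,e^{-t^2/16-3a/2}$. It is also bounded by a constant times $e^{-\gamma t^2-3a/2}$. Dominated convergence in (S.9) yields

$$u^3e^{3u^2/4}\Delta\ \to\ Lp_0\sqrt{\frac3{4\pi}}\int_0^\infty te^{-t^2/16}\,E\bigl[(t^2/16-\eta^2)_+\bigr]dt\ \int_0^\infty e^{-3a/2}\bigl(1-2\cdot\mathbf 1\{a>\log2\}\bigr)da .$$

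The first integral is positive, and the second equals $\tfrac23(1-2^{-1/2})>0$. Hence $\Delta>0$ for all sufficiently small $q$. $\square$
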